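\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\im}{\operatorname{Im}}

\title{The resolution limit of multi-kernel super-resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $L$ spike trains on the circle, each with minimum separation $\Delta$, are blurred by Gaussians of different widths and then added. We observe the Fourier coefficients of the sum up to frequency $m$, and we determine how large $m$ must be for stable recovery. The threshold for $m\Delta$ is $2L-1$ if the widths are known, $2L-\frac12$ if each train has one unknown width, and $2L$ if each spike has its own unknown width. Below the threshold, different signals can produce identical data. Above it, the amplitudes, locations and widths are Lipschitz functions of the data, with a constant that is independent of the number of spikes. Spikes of different trains may overlap. We also give an algorithm that works down to the threshold and runs in time cubic in $m$ when the other parameters are fixed. The proofs rest on a localized Hermite interpolation theorem for band-limited solutions of the heat equation at arbitrary points of space-time.
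\end{abstract}

\noindent{\bf Key words:} super-resolution, unmixing kernels, Ingham inequality, Gaussian mixtures, heat equation, interpolation.

\noindent{\bf Mathematics Subject Classifications:} 42A15, 35K05, 65T40, 94A20.

\section{Introduction}

\subsection{Background on super-resolution}

In super-resolution one estimates a spike train $\sum_j u_j\delta_{t_j}$ on $\R/\Z$ from noisy Fourier coefficients at the frequencies $|s|\le m$. The difficulty is governed by the minimum separation $\Delta$ of the spikes. Cand\`es and Fernandez-Granda \cite{CFG} proved that convex programming succeeds when $m\Delta\ge2$. Moitra \cite{Moi} located the phase transition at $m\Delta=1$: just above it the matrix pencil method is stable, and just below it no method is. His analysis uses a Vandermonde estimate of Ingham type \cite{Ing}, which does not deteriorate as the number of spikes grows. Donoho \cite{Don} had earlier shown, for spikes on a lattice, that separation can be replaced by a bound on the local density. The price is a power of the super-resolution factor; see also \cite{BGY}.

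\subsection{Super-resolution with multiple kernels}

Peaks in a gamma spectrum or an electrophoresis trace do not share one shape. This led Chr\'etien and Tyagi \cite{CT} to study a sum of $L$ spike trains blurred by Gaussians of known widths $\mu_1<\dots<\mu_L$. Their method finds the narrowest train far out in the Fourier tail, subtracts it, and continues with the next one.

Errors compound from stage to stage, so their guarantee is of H\"older type, with an exponent that shrinks geometrically in $L$. The frequencies used tend to infinity as the target error tends to zero, even without noise. Among the open directions they list are unknown widths and separation below Moitra's threshold.

The basic question is what replaces the condition $m\Delta>1$ when there are several kernels. We answer it for both known and unknown widths.

\subsection{Problem formulation}

A source has a location $t\in\R/\Z$, a width $\mu\in[0,\bar\mu]$ and an amplitude $u\in\C\setminus\{0\}$. We normalize Gaussians to have unit mass, so a finite signal has Fourier samples
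\[
f(s)=\sum_j u_j\exp(2\pi\iota st_j-2\pi^2\mu_j^2s^2),\qquad \iota=\sqrt{-1}.
\]
We observe $\tilde f(s)=f(s)+w(s)$ for the integers $|s|\le m$, where the noise $w$ is arbitrary. For $M\ge m$ put
\[
\|g\|_M^2=\frac1{2\pi m}\sum_{|s|\le M}|g(s)|^2,\qquad \|g\|=\|g\|_m .
\]
In particular $\|w\|\le\max_s|w(s)|$.

Fix $0<\Delta\le1$. A \emph{train} is a possibly empty set of sources whose locations are at least $\Delta$ apart. A signal is a union of $L$ trains, and its pairs $(t_j,\mu_j)$ are distinct. We study three models and attach a number $\tau$ to each.
\begin{center}
\begin{tabular}{cll}
(K)& train $l$ has a known width $\mu_l$, with $\mu_1<\dots<\mu_L$ & $\tau=2L-1$\\[2pt]
(U)& each train has one unknown width & $\tau=2L-\frac12$\\[2pt]
(F)& each source has its own unknown width & $\tau=2L$
\end{tabular}
\end{center}

\paragraph{Natural units.} We represent a source by the point
\[
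\theta=(x,v),\qquad x=2\pi mt\in X:=\R/2\pi m\Z,\qquad v=2\pi^2m^2\mu^2 .
\]
Then $f(s)=\sum_\theta u_\theta e_s(\theta)$, where $e_s(x,v)=\exp(\iota sx/m-vs^2/m^2)$. Let $|x-x'|$ denote the distance on $X$, and set
\[
d(\theta,\theta')=\max\{|x-x'|,|v-v'|^{1/2}\},\qquad N=L+1+2\pi^2m^2\bar\mu^2 .
\]
For $\delta,\rho\in(0,1]$, a signal is \emph{$(\delta,\rho)$-regular} if its sources are at least $\delta$ apart in the metric $d$ and all amplitudes satisfy $\rho\le|u_\theta|\le1$. In model (K) we always take $\delta^2\le\min_l(v_{l+1}-v_l)$; the distance condition is then automatic in the theorems below. We write $z$ for the real vector listing $(\operatorname{Re}u,\im u,x,v)$ over all sources, and $|z-z'|$ for the Euclidean distance.

\subsection{Main idea of our work: counting zeros along the heat flow}

Each $e_s$ solves the heat equation $P_v=P_{xx}$. A linear functional of the data therefore evaluates a band-limited solution $P$ at the sources. To isolate one source, we need a solution of moderate size that equals $1$ there and vanishes at all the others. For a single kernel such functions are built as products. That construction is not available here, because a product of solutions is not a solution.

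Instead we prescribe \emph{double} zeros. A double zero is a point where two real zeros collide and disappear as $v$ increases, and only $2m$ zeros are available. So a source costs two zeros, while a source of the largest width costs only one. This count produces the three values of $\tau$.

The main work is to make the count quantitative, uniformly in the number of sources. We show that prescribing the collisions determines the distribution of the zeros at $v=0$ up to a bounded discrepancy. This controls $P$ up to a scalar factor. If that factor were too large, a Rouch\'e argument would produce more than $2m$ zeros.

\subsection{Main results}

Throughout, $\eps\in(0,1)$, and $C$ denotes an absolute constant whose value may change. The first result is the multi-kernel form of the Ingham--Moitra inequality.

\begin{theorem}[Conditioning]\label{thm:lin}
Suppose that $2(1-\eps)m\Delta\ge2L-1$ in model (K) or (U), or that $2(1-\eps)m\Delta\ge2L$ in model (F). If the sources are at least $\delta$ apart, then
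\[
\Big(\sum_\theta|u_\theta|^2\Big)^{1/2}\le\Big(\frac N{\eps\delta}\Big)^{CN}\|f\| .
\]
\end{theorem}

Our main theorem compares two signals whose sources are unknown.

\begin{theorem}[Stability]\label{thm:stab}
Let $f,f'$ come from two signals in the same model, and suppose that
\begin{equation}\label{eq:thr}
(1-\eps)\,m\Delta\ge\tau .
\end{equation}
\begin{enumerate}
\item[(i)] If $\|f-f'\|=0$, the signals coincide. In general, with no regularity assumption,
\[
\|f-f'\|_M\le\Big(\frac{NM}{\eps m}\Big)^{CN}\|f-f'\|\qquad\text{for all }M\ge m .
\]
\item[(ii)] Let both signals be $(\delta,\rho)$-regular, and put $A=\rho^{-1}(N/\eps\delta)^{CN}$. If $\|f-f'\|<1/A$, then the sources can be matched bijectively so that $|z-z'|\le A\|f-f'\|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Algorithm]\label{thm:alg}
Assume \eqref{eq:thr}, and put $T=N/(\eps\delta\rho)$. Let the signal be $(\delta,\rho)$-regular and let $\|w\|\le T^{-CN}$. Given $\gamma\in(0,1)$, Algorithm~\ref{alg} finds the number of sources and returns $\hat z$ such that, after relabelling,
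\[
|\hat z-z|\le T^{CN}\|w\|+\gamma .
\]
It uses $\exp(CN^2\eps^{-1}\log^2T)\,m^3+Cm^2\log(m/\gamma)$ arithmetic operations and evaluations of the exponential function.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $K$ be any even positive integer.
\begin{enumerate}
\item[(i)] Let $\Delta=1/K$ and $m\Delta<\tau$. In model (K), with any widths, there are two different signals with $\|f-f'\|=0$. The same holds in model (U), with any $\bar\mu>0$.
\item[(ii)] In model (F), for each $\tau'<2L$ there are such pairs with $m\Delta\ge\tau'$, with $m$ arbitrarily large, and with $N$ bounded in terms of $L$ and $\tau'$.
\item[(iii)] Neither $2L-1$ nor $2L$ can be lowered in Theorem~\ref{thm:lin}. Moreover, let $\Delta=1/K$, $m=(2L-1)K$ and $v_l=v_1+(l-1)\delta^2$. Then the best constant in Theorem~\ref{thm:lin} is at least $e^{v_1/4}\delta^{-(2L-2)}$.
\end{enumerate}
\end{theorem}

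\paragraph{Interpreting the results.}
\begin{enumerate}
\item[(a)] For $L=1$, model (K) gives Moitra's threshold. Not knowing the width raises it to $3/2$, and letting the width vary between spikes raises it to $2$.
\item[(b)] The error $|z-z'|$ is summed over all sources, and yet the constants do not depend on how many there are. Near the threshold, $N$ is of order $L+(L\bar\mu/\Delta)^2$.
\item[(c)] By Theorem~\ref{thm:sharp}(iii), the constants must be exponential in $(m\bar\mu)^2$ and in $L\log(1/\delta)$. Our exponent has this order up to a logarithmic factor.
\item[(d)] Sources of different trains may be much closer than $1/m$, and may share a location. The loss is polynomial in $1/\delta$. Theorem~\ref{thm:stab}(i) needs no separation between trains at all.
\end{enumerate}

\section{Notation and Preliminaries}

\paragraph{Notation.} A \emph{solution} is an entire function $P(x,v)$ that is real on $\R^2$ and satisfies $P_v=P_{xx}$. Let $\cH$ be the space of solutions of the form $\sum_{|s|\le m}c_se_s$. Its real dimension is $2m+1$. For $P=\sum_{|s|\le m}c_se_s$ and a data vector $g$, set
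\begin{equation}\label{eq:pair}
\langle P,g\rangle=\sum_{|s|\le m}c_sg(s)=\int_XP(x,0)Y_g(x)\,dx,\qquad Y_g(x)=\frac1{2\pi m}\sum_{|s|\le m}g(s)e^{-\iota sx/m}.
\end{equation}
Then $\|Y_g\|_{L^2(X)}=\|g\|$. If $Z$ is a standard normal variable, then for complex $x$ and $v$,
\begin{equation}\label{eq:heat}
P(x,v)=\mathbb E\,P(x+\sqrt{2v}\,Z,0).
\end{equation}
Measures on $X$ are identified with periodic measures on $\R$.

The heat polynomials $W_j$ are defined by $e^{\lambda x+\lambda^2v}=\sum_j\lambda^jW_j(x,v)/j!$. The Taylor series of a solution can be written as
\begin{equation}\label{eq:taylor}
P(\theta+\theta')=\sum_{j\ge0}\partial_x^jP(\theta)\,W_j(\theta')/j! .
\end{equation}
Hence, if $P\not\equiv0$, its order of vanishing $\ord(P,\theta)$ in the variable $x$ is finite at every point.

\subsection{Counting zeros}

Fix a top level $V\ge0$. For a nonzero solution $P$, define its \emph{charge} at $\theta=(x,v)$ by
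\[
q_P(\theta)=2\lfloor\ord(P,\theta)/2\rfloor\quad\text{if }v<V,\qquad q_P(\theta)=\ord(P,\theta)\quad\text{if }v=V,
\]
and put $q_P(G)=\sum_{\theta\in G}q_P(\theta)$.

A \emph{cell} is a rectangle $(a,b)\times(c,c')$ with $c'<V$, or a rectangle $(a,b)\times(c,V]$. Its \emph{contour} is its positively oriented boundary, with the top side left out in the second case. The next lemma is a form of Sturm's theorem on the heat equation \cite{Stu,Ang}.

\begin{lemma}\label{lem:count}
Let $P$ be a nonzero solution.
\begin{enumerate}
\item[(i)] If $P\in\cH$, then $q_P(X\times(-\infty,V])\le2m$.
\item[(ii)] Let the measure $\zeta$ count the real zeros of $P(\cdot,0)$ with multiplicity, and let $n(x)$ count the zeros of $P(x,\cdot)$ in $[0,V]$. For all $a<b$ outside a discrete set,
\[
q_P((a,b)\times[0,V])\le\zeta((a,b))+n(a)+n(b).
\]
\item[(iii)] Let $h$ be a solution with $|h|+|h_x|<|P|+|P_x|$ on the contour of a cell $G$. If the contour has endpoints, assume also that $|h|<|P|$ there. Then $q_P(G)=q_{P-h}(G)$.
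\end{enumerate}
\end{lemma}

\begin{proof}
Along a path that avoids the multiple zeros of $P$, let $\omega$ be a continuous argument of $P_x+\iota P$. Let $\ind_P$ be the increment of $\lfloor\omega/\pi\rfloor$ along the path. This index is additive, and $|\ind_P|$ is at most the number of zeros of $P$ on the path. It is invariant under deformations that avoid multiple zeros, provided that the path is closed or $P$ stays nonzero at its ends. At a simple zero $\omega_x=1$, so each such zero contributes $+1$ on a horizontal segment traversed to the right.

Suppose that $\ord(P,\theta)=k\ge1$. By \eqref{eq:taylor}, the functions $r^{-k}P(\theta+(rx,r^2v))$ converge locally in $C^1$, as $r\to0$, to a nonzero multiple of $W_k$. For $v<0$, $W_k(\cdot,v)$ is a rescaled Hermite polynomial and has $k$ simple real zeros. For $v>0$, it has one simple real zero if $k$ is odd and none if $k$ is even. Also $W_k(x,0)=x^k$. It follows that the multiple zeros of $P$ are isolated.

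Take $b$ so large that $W_k(\pm b,v)\ne0$ for $|v|\le1$. The index of $W_k$ around $(-b,b)\times(-1,1)$ is then $2\lfloor k/2\rfloor$. Its index along the three lower sides of $(-b,b)\times(-1,0]$ is $k$. The same holds for $P$ on small rescaled copies of these rectangles at $\theta$.

Let $G$ be a cell whose contour avoids the multiple zeros and does not end at a zero. Remove such small rectangles around the multiple zeros in $G$, and around the zeros in $G$ at level $V$. The rest of that level contributes nothing to the index, so
\begin{equation}\label{eq:arg}
q_P(G)=\ind_P(\text{contour of }G).
\end{equation}
For (i), take $G=(a,a+2\pi m)\times(c,V]$ with generic $a,c$. The vertical sides cancel, and the bottom side carries at most $2m$ zeros. For (ii), take $G=(a,b)\times(c,V]$ with $P(a,0)P(b,0)\neq0$ and $c<0$ close to $0$. By Hurwitz's theorem, the bottom side carries at most $\zeta((a,b))$ zeros. For (iii), apply \eqref{eq:arg} to the deformation $P-\lambda h$, $0\le\lambda\le1$.
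\end{proof}

\subsection{Small values of solutions}

To apply Lemma~\ref{lem:count}(iii), we need contours on which $P$ and $P_x$ are not both tiny. The following estimate, in the spirit of Cartan's lemma, provides them. It is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:cartan}
Let $n\ge\max\{2,V\}$, $0<\beta\le\frac12$ and $Q=[-3,3]\times[-1,V]$. Let $P$ be a solution with $|P(x,v)|\le2e^{6|x|+36|v|}$ on $\C^2$, and suppose that $|P(x_*,0)|\ge e^{-12n}$ for some $x_*\in[0,n]$. Then there is $\eta\ge(\beta/n)^{Cn}$ such that both coordinate projections of
\[
\{\theta\in Q:|P(\theta)|+|P_x(\theta)|\le\eta\}\ \cup\ \{(x,V)\in Q:|P(x,V)|\le\eta\}
\]
have measure at most $\beta$.
\end{lemma}

\section{Unmixing Gaussians in Fourier domain: Localized interpolation}\label{sec:interp}

This section uses no train structure, only a density bound. Here $N$ is a free parameter.

\begin{definition}
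A \emph{charged set} is a finite set $\Lambda\subset X\times[0,V]$ with positive integer charges $q(\theta)$ that are even whenever $v<V$. Let $\nu(I)$ be the total charge in $I\times[0,V]$. The set is \emph{$(\eps,N)$-sparse} if $N\ge\max\{2,V\}$, $\nu(X)\le2m$, and
\[
\nu(I)\le(1-\eps)|I|/\pi+N\qquad\text{for every arc }I .
\]
\end{definition}

A \emph{$\delta$-cluster centred at $x_0$} is a nonempty set $S\subset\Lambda$ that lies in $\{|x-x_0|\le2\}$ and is at distance at least $\delta$ from $\Lambda\setminus S$. A \emph{test function} for $S$ is a solution $h$ with
\[
|h|+|h_x|\le1\quad\text{on }[x_0-3,x_0+3]\times[-\delta^2,V].
\]
We evaluate $h$ on $S$ by lifting this arc to $\R$.

\begin{theorem}\label{thm:interp}
Let $\Lambda$ be $(\eps,N)$-sparse, let $S$ be a $\delta$-cluster centred at $x_0$, and let $h$ be a test function for $S$. Let $k\ge2$ and $R=C(N+k)/\eps$. Then there is $P\in\cH$ such that
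\begin{equation}\label{eq:cond}
\ord(P-h,\theta)\ge q(\theta)\ \text{ on }S,\qquad\ord(P,\theta)\ge q(\theta)\ \text{ on }\Lambda\setminus S,
\end{equation}
and
\[
|P(x,0)|\le(R/\delta)^{CN}\min\{1,(R/|x-x_0|)^k\}\qquad\text{for all }x\in X .
\]
\end{theorem}

No separation is assumed within $S$ or within $\Lambda\setminus S$. This is what lets us compare two signals whose sources nearly coincide.

We take $x_0=0$ for the rest of the proof.

\subsection{The collisions control the zeros}

We first choose the distribution that the zeros of $P(\cdot,0)$ should have. A deficit of $\kappa$ zeros, spread out near the origin, will make $P$ decay away from the origin. For $\kappa>0$, put $r=e^{-\kappa/(\eps m)}$ and
\[
d\sigma(x)=\Big[\frac1\pi+\frac\kappa{2\pi m}\Big(1-\frac{1-r^2}{|1-re^{\iota x/m}|^2}\Big)\Big]dx .
\]
The Poisson kernel differs from $1$ by at most $2r/(1-r)\le2\eps m/\kappa$. Therefore
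\begin{equation}\label{eq:sigma}
\sigma(X)=2m,\qquad(1-\eps)/\pi\le d\sigma/dx\le2/\pi .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $N\ge\max\{2,V\}$, and let $P\in\cH\setminus\{0\}$ satisfy
\begin{equation}\label{eq:many}
q_P(I\times[0,V])\ge\sigma(I)-7N\qquad\text{for every arc }I .
\end{equation}
Put $N_1=C_1N$, where $C_1$ is a large absolute constant, independent of $\kappa$ and $\eps$. After multiplication by a positive number, $P$ has the following properties.
\begin{enumerate}
\item[(a)] $|P(x,v)|\le2e^{6|x|+36|v|}$ on $\C^2$.
\item[(b)] $|P(x_*,0)|\ge e^{-12N_1}$ for some $x_*\in[0,N_1]$.
\item[(c)] $|P(x,0)|\le e^{8N_1}(1+|x|)^{7N_1}\min\{1,(\pi\kappa/(\eps|x|))^\kappa\}$ for real $|x|\le\pi m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: A majorant.} For a measure $\lambda$ on $X$ and $\xi\in\C$, let
\[
U_\lambda(\xi)=\int_X\log\Big|2\sin\frac{\xi-y}{2m}\Big|\,d\lambda(y).
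\]
For $\im\xi\ge0$, the integrand equals $\im\xi/2m+\log|1-e^{\iota(\xi-y)/m}|$. In that half-plane we thus have
\begin{equation}\label{eq:Usigma}
U_\sigma(\xi)=\im\xi-\kappa\log|1-re^{\iota\xi/m}|,\qquad|\nabla U_\sigma|\le1+\eps\le2 .
\end{equation}

Write $p(\xi)=P(\xi,0)=e^{-\iota\xi}\Psi(e^{\iota\xi/m})$, where $\Psi$ is a polynomial of degree at most $2m$. On the real line, the log-modulus of a linear factor of $\Psi$ with root off the unit circle is a constant plus the potential of a Poisson probability measure. The uniform measure has potential zero there. Adding these measures to the measure $\zeta$ of real zeros, we obtain a measure $\zeta^*\ge\zeta$ of mass $2m$ and a constant $c$ such that $U:=U_{\zeta^*}+c$ satisfies
\[
\log|p|=U\ \text{ on }\R,\qquad\log|p|\le U\ \text{ on }\C .
\]
The inequality holds because $|\Psi|$ is bounded in the disc by the modulus of its outer factor, and both sides are symmetric about $\R$.

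Let $D=\sup_I|\zeta^*(I)-\sigma(I)|$, the supremum being over arcs. The two masses agree, so the same bound holds on all intervals of $\R$, and $\zeta^*-\sigma$ has a periodic primitive $E$ with $|E|\le D$. Integrating by parts and using the partial fraction expansion of $\sin^{-2}$, we get
\begin{equation}\label{eq:grad}
|\nabla U_{\zeta^*-\sigma}(\xi)|=\Big|\int_\R\frac{E(y)}{(\xi-y)^2}\,dy\Big|\le\frac{\pi D}{|\im\xi|}.
\end{equation}

The function $U$ increases with $|\im\xi|$. By \eqref{eq:Usigma} and \eqref{eq:grad}, it is Lipschitz on $\im\xi\ge H>0$ with constant $\lambda_H=2+\pi D/H$. Hence $\log|p(x+\xi)|\le U(x+\iota H)+\lambda_H|\xi|$ for real $x$. By \eqref{eq:heat},
\begin{equation}\label{eq:growth}
|P(x+\xi,v)|\le2\exp\big(U(x+\iota H)+\lambda_H|\xi|+\lambda_H^2|v|\big),\qquad\xi,v\in\C .
\end{equation}

The product formula for the sine gives
\[
U(x+\iota H)-U(x)=\int_\R\tfrac12\log\Big(1+\frac{H^2}{(x-y)^2}\Big)d\zeta^*(y).
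\]
This kernel has integral $\pi H$, and every interval of length $\ell$ has $\zeta^*$-mass at most $2\ell/\pi+D$. So for every interval $I$ of length $\ell$,
\begin{equation}\label{eq:avg}
\frac1\ell\int_I\big(U(x+\iota H)-U(x)\big)dx\le2H+\frac{\pi HD}\ell .
\end{equation}

\textbf{Step 2: The discrepancy $D$ is at most $CN$.} We may assume $D>0$. Choose $H=D/100$ and $\ell=D/4$. Then $\lambda_H$ is an absolute constant, and the right side of \eqref{eq:avg} is less than $0.15D$.

Apply Jensen's formula to $P(x,\cdot)$ on the disc $|v|\le eN$, using \eqref{eq:growth}. This gives
\[
n(x)\le U(x+\iota H)-U(x)+CN .
\]
Thus $n(x)\le0.15D+CN$ on a subset of positive measure of every interval of length $\ell$.

Let $I$ be an arc longer than $2\ell$. Choose such points $a,b\in I$ within distance $\ell$ of its two ends. By Lemma~\ref{lem:count}(ii), \eqref{eq:many} and \eqref{eq:sigma},
\[
\zeta^*(I)\ge\zeta((a,b))\ge\sigma(I)-4\ell/\pi-0.3D-CN\ge\sigma(I)-0.62D-CN .
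\]
For shorter arcs the last bound is trivial. Passing to complementary arcs gives the matching upper bound. Hence $D\le0.62D+CN$, and so $D\le N_1$.

\textbf{Step 3: Conclusion.} Normalize $P$ so that $U(\iota N_1)=0$. For $H=N_1$ we have $\lambda_H\le6$, so \eqref{eq:growth} gives (a). Taking $H=\ell=N_1$ in \eqref{eq:avg} gives a point $x_*\in[0,N_1]$ with $U(x_*)\ge U(x_*+\iota N_1)-6N_1\ge-12N_1$. This is (b).

For (c), start from $\log|p(x)|\le U(x+\iota N_1)-U(\iota N_1)$. Join these two points by going up to height $N_1+|x|$, across, and down. By \eqref{eq:grad}, the potential $U_{\zeta^*-\sigma}$ contributes at most $2\pi N_1\log(1+|x|)+\pi N_1$. By \eqref{eq:Usigma}, the potential $U_\sigma$ contributes at most
\[
4N_1+\kappa\log\frac{1-r}{|1-re^{\iota x/m}|}.
\]
Finally, $1-r\le\kappa/(\eps m)$ and $|1-re^{\iota x/m}|\ge\max\{1-r,|x|/(\pi m)\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:interp}}

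Take $\kappa=7N_1+k$. We may assume $R\ge\pi\kappa/\eps$.

\paragraph{Step 1: Completing the set.} We add points of charge one at level $V$ so that the total charge follows $\sigma$. Let $\Theta$ be a right-continuous primitive of $\sigma-\nu$ on $\R$. By sparsity and \eqref{eq:sigma}, $\Theta(x)\ge\Theta(y)-N$ whenever $x\ge y$.

The function $\Theta^*(x)=\sup_{y\le x}\Theta(y)$ is therefore nondecreasing, with $0\le\Theta^*-\Theta\le N$. It is continuous, because $\Theta$ only jumps downwards. Over a period it increases by the integer $2m-\nu(X)$. If this integer is positive, place a new point where $\Theta^*$ first reaches each integer. The total charge is now $2m$, and the charge over any arc $I$ is at least $\sigma(I)-N-2$.

Move each new point by at most $4$, so that the new points are distinct, are not in $\Lambda$, and lie outside $\{|x|\le3\}$. Add one more such point. We obtain a charged set $\Lambda^*\supset\Lambda$ of total charge $2m+1$, whose charge over $I$ is at least $\sigma(I)-N-8$.

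\paragraph{Step 2: The interpolant.} Impose \eqref{eq:cond} with $\Lambda^*$ in place of $\Lambda$. These are $2m+1$ linear conditions on $P\in\cH$. A nonzero solution of the homogeneous system would have charge at least $2m+1$, contradicting Lemma~\ref{lem:count}(i). So $P$ exists and is unique. We may assume $P\ne0$.

The charge of $S$ is at most $N+2$, so $P$ satisfies \eqref{eq:many}. Write $P=\alpha P_1$, where $\alpha>0$ and $P_1$ has properties (a)--(c). By (c) and the choice of $\kappa$,
\[
|P(x,0)|\le\alpha R^{CN}\min\{1,(R/|x|)^k\}.
\]

\paragraph{Step 3: Bounding $\alpha$.} Apply Lemma~\ref{lem:cartan} to $P_1$, with $n=N_1$ and $\beta=\delta^2/10$. Choose vertical lines less than $\delta$ apart and horizontal lines less than $\delta^2$ apart, all avoiding $\Lambda$ and the exceptional set of that lemma. We can do this so that the resulting cells lie in $[-3,3]\times[-\delta^2,V]$, cover $S$, and have $d$-diameter less than $\delta$. A cell that meets $S$ then contains no point of $\Lambda^*\setminus S$.

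Suppose that $\alpha\eta>1$. Then Lemma~\ref{lem:count}(iii) applies to every cell $G$ that meets $S$, and gives
\[
q_P(G)=q_{P-h}(G)\ge\sum_{\theta\in S\cap G}q(\theta).
\]
Adding the charge of $P$ at the points of $\Lambda^*\setminus S$, we get a total of at least $2m+1$. This contradicts Lemma~\ref{lem:count}(i). Hence $\alpha\le1/\eta\le(N/\delta)^{CN}$. \qed

\subsection{The unmixing inequality}

For complex coefficients $u_{\theta,i}$, $0\le i<q(\theta)$, and for $S\subset\Lambda$, write
\[
u_S(h)=\sum_{\theta\in S}\sum_{i<q(\theta)}u_{\theta,i}\,\partial_x^ih(\theta),\qquad g(s)=u_\Lambda(e_s).
\]
The function $P$ of Theorem~\ref{thm:interp} satisfies
\begin{equation}\label{eq:local}
u_S(h)=u_\Lambda(P)=\langle P,g\rangle .
\end{equation}

\begin{corollary}\label{cor:unmix}
Let $\Lambda$ be $(\eps,N)$-sparse, and let $S_1,S_2,\dots$ be disjoint $\delta$-clusters with test functions $h_1,h_2,\dots$. Then
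\[
\sum_a|u_{S_a}(h_a)|^2\le(N/\eps\delta)^{CN}\|g\|^2 .
\]
\end{corollary}

\begin{proof}
Take $k=2$, and let $x_a$ be the centre of $S_a$. By \eqref{eq:local}, \eqref{eq:pair} and the Cauchy--Schwarz inequality,
\[
|u_{S_a}(h_a)|^2\le(R/\delta)^{CN}\int_X\min\{1,R^2/|x-x_a|^2\}\,|Y_g(x)|^2dx .
\]
An arc of length one contains at most $N+2$ centres, so the weights sum to at most $CNR$.
\end{proof}

\section{Unmixing Gaussians in Fourier domain: Noisy case}

\subsection{Stability}

We return to the value of $N$ fixed in the introduction. A train has at most $1/\Delta$ sources, and at most $|I|/(2\pi m\Delta)+1$ of them lie over an arc $I$.

Given several trains, assign to each a charge, carried by all of its sources. Odd charges are allowed only for trains at the top level $V$. A point that lies in several trains receives the largest of its charges. If the charges of the trains add up to at most
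\begin{equation}\label{eq:budget}
\min\{2(1-\eps)m\Delta,\ 4L\},
\end{equation}
then their union is $(\eps,4N)$-sparse.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Give every train charge $2$, except that in models (K) and (U) one widest train gets charge $1$. Apply Corollary~\ref{cor:unmix} to the singletons, with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $g=f-f'$, and let $\Lambda$ be the union of the $2L$ trains. Give each train charge $2$, with these exceptions. In model (K), the two trains of width $\mu_L$ get charge $1$. In model (U), one widest train gets charge $1$. The sum is $2\tau$ in every model, so $\Lambda$ is $(\eps,4N)$-sparse by \eqref{eq:thr}.

\emph{Part (i).} If $\|g\|=0$, apply Corollary~\ref{cor:unmix} to the singletons, with $\delta$ small enough. All coefficients of $g$ vanish.

For the inequality, put $\delta=m/(5NM)$ and join two points of $\Lambda$ if their distance is less than $\delta$. An arc of length $2$ carries at most $4N+1<1/\delta$ points. So each connected component $S_a$ lies within horizontal distance $1$ of any of its points, and is a $\delta$-cluster.

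Let $h=\sum_{|s|\le M}c_se_s$ with $2\pi m\sum|c_s|^2=1$. Let $b_a$ be the maximum of $|h|+|h_x|$ on $Q_a=[x_a-3,x_a+3]\times[-\delta^2,V]$. We apply the Sobolev inequality
\[
\max_{Q_a}|\phi|^2\le C\delta^{-2}\int_{Q_a}\big(|\phi|^2+|\phi_x|^2+|\phi_v|^2+|\phi_{xv}|^2\big)
\]
to $h$ and $h_x$. The rectangles overlap at most $CN$ times, and $|e_s|\le e$ on them. Parseval's identity therefore gives $\sum_ab_a^2\le(NM/m)^C$. By Corollary~\ref{cor:unmix}, applied to the real and imaginary parts of $h/b_a$,
\[
\Big|\sum_{|s|\le M}c_sg(s)\Big|=\Big|\sum_au_{S_a}(h)\Big|\le\Big(\frac{NM}{\eps m}\Big)^{CN}\|g\| .
\]
The supremum of the left side over $h$ is $\|g\|_M$.

\emph{Part (ii).} Pair a source $\theta_1$ of the first signal with a source $\theta_2$ of the second if $d(\theta_1,\theta_2)<\delta/3$. Each source has at most one partner. The pairs and the unpaired sources are disjoint $\delta/3$-clusters.

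An unpaired source has $|u_S(1)|\ge\rho$. By Corollary~\ref{cor:unmix}, this is impossible when $\|g\|<1/A$. For a pair with amplitudes $u_1,u_2$, use the solutions
\begin{equation}\label{eq:tests}
1,\qquad x-x_2,\qquad(x-x_2)^2+2(v-v_2),
\end{equation}
which are test functions after division by $CN$. On them, $u_S$ takes the values
\[
u_1-u_2,\qquad u_1(x_1-x_2),\qquad u_1\big((x_1-x_2)^2+2(v_1-v_2)\big).
\]
Since $|x_1-x_2|\le1$, each parameter error is at most $C/\rho$ times the largest modulus of these three numbers. Summing the squares by Corollary~\ref{cor:unmix} finishes the proof.
\end{proof}

\subsection{The algorithm}

The decay in Theorem~\ref{thm:interp} means that a source can be located from a window whose length does not depend on $m$. We search each window at a fixed precision and then refine all parameters together.

Let $C_3\gg C_2\gg1$ be absolute constants, and set
\[
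B=T^{C_2N},\qquad\eta_0=\frac1{8B^2},\qquad k=2\lceil C_3N\log T\rceil .
\]
Let $R\ge N+k$ be the radius in Theorem~\ref{thm:interp} for $(\eps/2,4N)$-sparse sets and exponent $k+1$. Define
\[
\varpi(x)=\Big(1+\frac{4m^2}{R^2}\sin^2\frac x{2m}\Big)^{k/2},\qquad
[g]_{x_0}=\max\big\{|\langle P,g\rangle|:\ \|\varpi(\cdot-x_0)P(\cdot,0)\|_{L^2(X)}\le1\big\},
\]
where $P$ ranges over the complex span of $\cH$. The square of $[g]_{x_0}$ is a Hermitian form in $g$, given by the inverse of a Gram matrix. Changing $x_0$ only modulates $g$.

A \emph{candidate at $x_0$} is a signal of the given model with the following properties.
\begin{itemize}
\item Its trains have separation at least $(1-\eps/2)\Delta$, in place of $\Delta$.
\item Its sources are at least $\delta/2$ apart and lie in $|x-x_0|\le16R+1$, and $\rho/2\le|u|\le2$.
\item Its unknown parameters, with $x$ measured from $x_0$, are multiples of $4^{-k}$.
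\end{itemize}
Let $\Phi(z)$ be the data vector with parameters $z$, and let $J(z)$ be its real Jacobian. In model (K) the widths are held fixed. In models (U) and (F) each source has its own variable $v$.

\begin{algorithm}[ht]
\caption{Local search and global refinement}\label{alg}
\begin{algorithmic}[1]
\State \textbf{Input:} $\tilde f$, the model parameters, $\eps,\delta,\rho,\gamma$.
\For{each of $7m$ equispaced points $x_0\in X$}
\State Find a candidate $f'$ at $x_0$ that minimizes $[\tilde f-f']_{x_0}$.
\State Record its sources with $|x-x_0|\le1$.
\EndFor
\State Keep a maximal set of recorded sources that are at least $\delta/2$ apart. Call its parameters $z_0$.
\State Let $\Pi$ be the projection onto the box $\{z':|z'-z_0|_\infty\le\eta_0\}$.
\State Iterate $z_{i+1}=\Pi\big(z_i+J(z_0)^\dagger(\tilde f-\Phi(z_i))\big)$ for $\lceil\log_2(2m/\gamma)\rceil$ steps.
\State \textbf{Output:} the last iterate.
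\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We may assume $\|w\|\le4^{-k}$.

\textbf{Step 1: Local search.} Fix $x_0$, say $x_0=0$. We have
\[
\max\{1,(2|x|/\pi R)^k\}\le\varpi(x)\le2^{k/2}\max\{1,|x|/R\}^k .
\]
In particular $[g]_0\le\|g\|$.

Let $f^\circ$ be the part of the true signal in $|x|\le16R$. We first show that the rest is negligible. If $P$ is admissible in the definition of $[\cdot]_0$, then $\varpi P(\cdot,0)$ is a trigonometric polynomial of degree at most $m+k/2$ and norm at most $1$. Hence $|P(x,0)|\le\sqrt k/\varpi(x)$. For $|x|\ge16R$ and $0\le v\le N$, formula \eqref{eq:heat} gives
\[
|P(x,v)|\le\sqrt k\big((\pi R/|x|)^k+2e^{-x^2/16N}\big)\le3\sqrt k\,(\pi R/|x|)^k .
\]
There are at most $L$ sources over an arc of length one. Summing, we find $[f-f^\circ]_0\le CR^34^{-k}$.

Rounding the parameters of $f^\circ$ downwards gives a candidate and changes the data by at most $CR^24^{-k}$. So the minimizer satisfies
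\[
[f^\circ-f']_0\le CR^34^{-k}.
\]

Since $(1-\eps/2)^2\ge1-\eps$, the sources of $f^\circ$ and $f'$ form an $(\eps/2,4N)$-sparse set, with the charges used for Theorem~\ref{thm:stab}. Pair them when their distance is less than $\delta/6$. Let $S$ be a pair or an unpaired source that meets $|x|\le1$, and let $h$ be a test function for $S$. By \eqref{eq:local} and Theorem~\ref{thm:interp} with exponent $k+1$,
\[
|u_S(h)|\le2^{k/2}(R/\delta)^{CN}[f^\circ-f']_0\le2^{-k}(R/\delta)^{CN}\le\frac{\rho\eta_0}{CN},
\]
provided $C_3$ is large. Using \eqref{eq:tests} as before, we conclude that $S$ is a pair whose parameters differ by at most $\eta_0$. In model (K) the two widths are then equal, because $\eta_0<\delta^2$.

Thus every recorded source is within $\eta_0$ of a true one in each parameter. Every true source is recorded, since it lies within $1/2$ of some $x_0$. As $\eta_0\le\delta^2/10$, exactly one copy of each is kept. Hence $|z_0-z|_\infty\le\eta_0$.

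\textbf{Step 2: The Jacobian.} At the true parameters, the heat equation gives
\[
(J(z)\dot z)(s)=\sum_\theta\big(\dot u_\theta+u_\theta\dot x_\theta\partial_x+u_\theta\dot v_\theta\partial_x^2\big)e_s(\theta).
\]
In model (K) the last term is absent, and we give each train charge $2$. Otherwise we give each train charge $4$, except that in model (U) one widest train gets charge $3$. The sum is at most $2\tau$, so \eqref{eq:budget} is respected. Corollary~\ref{cor:unmix}, applied to the singletons and the functions \eqref{eq:tests}, yields
\[
\|J(z)\dot z\|\ge2|\dot z|/B .
\]

For an upper bound we use the large sieve \cite{MoVa}: if the points $t_j\in\R/\Z$ are at least $a$ apart, then
\[
\sum_{|s|\le m}\Big|\sum_jc_je^{2\pi\iota st_j}\Big|^2\le(2m+1+1/a)\sum_j|c_j|^2 .
\]
If each parameter moves by at most $1$, every train remains $1/(2m)$-separated. Expanding $e^{-vs^2/m^2}$ in its power series, we get $\|\sum_\theta c_\theta e_s(\theta)\|\le e^{CN}|c|$ at all such parameters. The second derivatives of $\Phi$ involve one source at a time, and only introduce bounded factors and powers of $s/m$. Therefore
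\[
\|J(z')-J(z'')\|\le B\,|z'-z''|_\infty\qquad\text{whenever }|z'-z|_\infty,\ |z''-z|_\infty\le1 .
\]

\textbf{Step 3: Refinement.} By Step 2, $J(z_0)$ is injective and $\|J(z_0)^\dagger\|\le B$. The box contains $z$, and $\Pi$ does not increase Euclidean distances. Hence
\[
|z_{i+1}-z|\le B^2\eta_0|z_i-z|+B\|w\|\le\tfrac12|z_i-z|+B\|w\| .
\]
There are at most $L/\Delta\le m$ sources, so $|z_0-z|\le2m$. The error bound follows.

A candidate has at most $CR$ sources, so there are at most $e^{CRk}$ candidates at each centre. After one matrix inversion, each is evaluated in $Cm^2$ operations. The pseudo-inverse costs $Cm^3$, and each iteration costs $Cm^2$. Finally, $Rk\le CN^2\eps^{-1}\log^2T$.
\end{proof}

\section{Failure below the threshold}

This section proves Theorem~\ref{thm:sharp}.

\subsection{One width per train}

In model (K), give train $l$ the amplitude $c_l$ at the points $j/K$ in the first signal, and at the points $(j+\frac12)/K$ in the second. Then $f-f'$ is supported on the odd multiples of $K$, where it equals $2K\sum_lc_le^{-2\pi^2\mu_l^2s^2}$. Some $c\ne0$ makes this vanish at $s=K,3K,\dots,(2L-3)K$. The two signals then agree for $|s|<(2L-1)K$.

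Next take $n$ distinct widths, and give train $l$ the amplitude $(-1)^jc_l$ at $j/K$. The samples are supported on the odd multiples of $K/2$. Some $c\neq0$ cancels the first $n-1$ positive ones, so $f(s)=0$ for $|s|<(n-\frac12)K$. Taking $n=2L$ and moving $L$ trains to the other side proves (i) for model (U). Taking $n=L$ shows that $2L-1$ cannot be lowered in Theorem~\ref{thm:lin}.

For the constant in (iii), take $n=L$ and define $c$ by
\[
\sum_{l=1}^Lc_ly^{l-1}=\prod_{i=1}^{L-1}\big(y-e^{-\delta^2\xi_i^2}\big),\qquad\xi_i=\frac{(2i-1)K}{2m}.
\]
At most $2m/K$ of the observed samples are nonzero. They all have $|s|\ge m/2$, and so have modulus at most $Ke^{-v_1/4}\delta^{2L-2}$. Since $\sum|u_\theta|^2\ge K$, the claim follows.

\subsection{One width per source}

Fix $0<\gamma<1/12$. We will construct, for some $m$, a nonzero real signal with $f(s)=0$ for $|s|\le m$ whose locations are at least $(1-8\gamma)/m$ apart.

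This suffices. Let $n$ be any multiple of $2L$, and replace each source $(t,\mu)$ by the $n$ sources $((t+j)/n,\mu/n)$, $0\le j<n$. The new samples vanish for $|s|\le nm$, and the widths in natural units are unchanged. Deal the sources in cyclic order into $2L$ trains, and move $L$ of the trains to the other side. The separation is at least $2L(1-8\gamma)/(nm)$, which proves (ii). Dealing them into $L$ trains instead completes the proof of (iii).

The construction chooses the widths so that only two or three sources matter at each frequency. The locations are chosen so that those sources cancel.

\paragraph{Step 1: Locations.} Put $k=\lceil\gamma^{-2}\rceil$ and $b=(1-6\gamma)/m$, and let $m\to\infty$. We place points $t_1,\dots,t_{m+1}$. Divide the indices in $[\gamma m,m]$ into blocks of $k^2$ consecutive ones, leaving fewer than $k^2$ over. Divide each block into $k$ chains of $k$ consecutive indices. Call $s\in\{1,\dots,m\}$ \emph{linked} if $s$ and $s+1$ belong to the same chain.

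Consider a block with first index $s_0$, and let $a=\lceil2s_0kb\rceil$. Start its chains at $k$ points spaced $b$ apart, and continue each chain by
\begin{equation}\label{eq:link}
t_{s+1}=t_s+\frac a{2s}.
\end{equation}
These steps equal $(\beta+o(1))b$, where $\beta=a/(2s_0b)\in[k,k+1/\gamma]$. Up to translation, the block consists of the points $(i+j\beta+o(1))b$ with $0\le i,j<k$. They are at least $(1-o(1))b$ apart. Including a final gap $b$, they occupy an arc of length at most $(1+\gamma+o(1))k^2b$.

Lay the blocks end to end. After them place, with spacing $b$, the remaining points $t_s$, an extra point $t_s'$ for each unlinked $s$, and a point $t_0'$. The total length is at most $(1+3\gamma+\gamma^2+o(1))mb<1$.

Now translate each chain and each remaining point by a very small generic amount. For unlinked $s$, no two of $e^{2\pi\iota st_s}$, $e^{2\pi\iota st_s'}$, $e^{2\pi\iota st_{s+1}}$ are then real multiples of each other. Fix $m$ so large that all the points are at least $(1-7\gamma)/m$ apart.

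\paragraph{Step 2: A limiting system.} Consider the equations
\begin{equation}\label{eq:limit}
c_0'+c_1=0,\qquad c_se^{2\pi\iota st_s}+c_s'e^{2\pi\iota st_s'}+c_{s+1}e^{2\pi\iota st_{s+1}}=0\quad(1\le s\le m),
\end{equation}
where the middle term is omitted for linked $s$. Starting from $c_1=1$, they can be solved in turn with nonzero real coefficients. For linked $s$, this uses \eqref{eq:link}. The Jacobian with respect to $c_0'$ and the pairs $(c_{s+1},t_{s+1})$ is block triangular with invertible diagonal blocks.

\paragraph{Step 3: Widths.} Let $\phi$ be a smooth, decreasing, strictly convex function on $[0,\infty)$. To $t_j$ attach the affine function that agrees with $\phi$ at $(j-1)^2$ and $j^2$. To $t_s'$ attach the tangent of $\phi$ at $s^2$. All these functions have negative slope. So for $\lambda>0$, a point $t$ with coefficient $c$ and affine function $\psi$ defines a Gaussian source with samples $c\exp(\lambda\psi(s^2)+2\pi\iota st)$. Let $f$ be the sum of these sources.

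At each square $s^2$ where $\psi$ does not meet $\phi$, we have $\psi(s^2)<\phi(s^2)$. Hence, as $\lambda\to\infty$, the quantities $e^{-\lambda\phi(s^2)}f(s)$, $0\le s\le m$, converge to the left sides of \eqref{eq:limit}. The convergence is locally $C^1$ in the coefficients and locations.

By the inverse function theorem, for large $\lambda$ an arbitrarily small change of the coefficients and locations gives $f(0)=\dots=f(m)=0$. The amplitudes are real, so the negative frequencies vanish as well. \qed

\section{Discussion and Concluding remarks}

\subsection{Related work}

The problem, and the closest earlier guarantee, are those of Chr\'etien and Tyagi \cite{CT}. Our results replace their growing frequency range by the optimal fixed band, give Lipschitz in place of H\"older stability, and allow unknown widths. Their algorithm has the advantage of being polynomial in $L$. Li and Chi \cite{LC} unmix spike trains by convex programming, under a random incoherence assumption on the kernels. Giard, De Castro and Marteau \cite{GDM} treat unknown Gaussian covariances with the Beurling-LASSO, under a separation condition between components.

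Counting zeros along the heat flow goes back to Sturm \cite{Stu}. Kalai, Moitra and Valiant \cite{KMV,MV} used it to show that a combination of $n$ Gaussians changes sign at most $2n-2$ times, and deduced that mixtures are robustly identified by their moments. Exact uniqueness in Theorem~\ref{thm:stab}(i) is a periodic form of the same count, and we regard that part as classical. The related fact that the collision points, or ``toppoints'', determine a signal appears in Johansen, Skelboe, Grue and Andersen \cite{JSGA}.

Nguyen, Le, Rinaldo and Ho \cite{NLRH} recently found sharp powers of the separation for location-scale mixtures, using the same parabolic distance. In their work the number of components is fixed, and in \cite{MV} the loss is exponential in that number. In Theorem~\ref{thm:interp} it does not enter at all, for every density below the critical one.

Completing a sparse set to a regular one and building decaying interpolants is the classical strategy in Beurling's interpolation theory \cite{Beu}, which corresponds to $V=0$. Lemmas~\ref{lem:cartan} and~\ref{lem:rigid} replace the product formula available in that case. Eremenko and Novikov \cite{EN} used the heat flow to study oscillation under a spectral gap, and quantitative Sturm--Hurwitz theorems appear in \cite{Ste,Jia}.

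\subsection{Future directions}

Algorithm~\ref{alg} shows that the thresholds can be reached in time polynomial in the number of spikes, but its local search is not practical. We do not know whether they can be reached in time that is also polynomial in $L$.

In model (F), our counterexamples use larger and larger widths as $m\Delta$ approaches $2L$. For a fixed positive bound on $m\bar\mu$, our results place the threshold between $2L-\frac12$ and $2L$, and its exact value is open.

Finally, zero counting is specific to one dimension. The thresholds for images remain to be found.

\appendix
\section{Proof of Lemma \ref{lem:cartan}}\label{app}

\paragraph{Step 1: Some derivative is large at every point.} Cauchy's estimate on a circle of radius $j/6$ gives $|\partial_x^jP|\le e^{Cn}17^j$ on $Q$. The polynomials $W_j$ have nonnegative coefficients, so
\[
\sum_j34^j|W_j(x,v)|/j!\le e^{Cn}\qquad\text{for }|x|,|v|\le3n .
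\]
For $\theta\in Q$ and such increments, the terms of \eqref{eq:taylor} with $j>M$ therefore add up to at most $e^{Cn}2^{-M}$.

Expand $P(x_*,0)$ about an arbitrary $\theta\in Q$. Since $|P(x_*,0)|\ge e^{-12n}$, there is an integer $1\le j_0\le Cn$ such that
\begin{equation}\label{eq:someder}
\max_{j\le j_0}|\partial_x^jP(\theta)|\ge e^{-Cn}\qquad\text{for all }\theta\in Q .
\end{equation}

\paragraph{Step 2: Reduction to a polynomial.} Let $0<r\le1/34$, to be chosen at the end. Put $\eta=r^{C_4n}$ and $M=\lceil C_5n\log(1/r)\rceil$, where $C_5\gg C_4\gg1$ are absolute constants. Let $F$ be the sum of the terms with $j\le M$ in the expansion \eqref{eq:taylor} of $P$ about the origin.

Then $F$ is a polynomial solution of degree at most $M$. Since $\partial_xW_j=jW_{j-1}$, on $Q$ we have
\[
|\partial_x^j(P-F)|\le e^{Cn}34^j2^{-M}\le\eta\qquad\text{for }j\le j_0 .
\]
Set $F_j=r^j\partial_x^jF$. By the same bounds and \eqref{eq:someder}, at every point of $Q$,
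\begin{equation}\label{eq:max}
|F_j|\le e^{Cn}\ \text{ for all }j,\qquad\max_j\frac{|F_j|}{j+1}\ge10\eta .
\end{equation}

\paragraph{Step 3: A length estimate.} Choose $b\in[3\eta,4\eta]$ such that $b^2$ is a regular value of $F^2+F_x^2$. The first set in the lemma is contained in the compact set
\[
\mathcal B=Q\cap\{F^2+F_x^2\le b^2\}.
\]
The projections of $\mathcal B$ equal those of its boundary. The boundary is contained in the union of $\partial Q$ and the smooth algebraic curve $F^2+F_x^2=b^2$. It suffices to bound its length.

At a point of $\mathcal B$, the maximum in \eqref{eq:max} is attained at some $j\ge2$. The heat equation gives
\[
dF_{j-1}=F_j\,\frac{dx}r+F_{j+1}\,\frac{dv}{r^2},\qquad dF_{j-2}=F_{j-1}\,\frac{dx}r+F_j\,\frac{dv}{r^2}.
\]
By maximality, $|F_{j-1}|\le\frac j{j+1}|F_j|$ and $|F_{j+1}|\le\frac{j+2}{j+1}|F_j|$. Hence
\[
F_j^2-F_{j-1}F_{j+1}\ge F_j^2/(j+1)^2 .
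\]
Also $|F_j|\ge\max\{|F_{j-1}|,|F_{j-2}|,\eta\}$. Solving for $dx$ and $dv$, we obtain along $\partial\mathcal B$
\[
|dx|+|dv|\le CrM^2\sum_{i\le M}\frac{|dF_i|}{\max\{|F_i|,\eta\}}.
\]

By B\'ezout's theorem, $F_i$ takes all but finitely many values at most $CM^2$ times on $\partial\mathcal B$. Changing variables,
\[
\int_{\partial\mathcal B}\frac{|dF_i|}{\max\{|F_i|,\eta\}}\le CM^2\int_{|c|\le e^{Cn}}\frac{dc}{\max\{|c|,\eta\}}\le CM^3 .
\]
So $\partial\mathcal B$ has length at most $CrM^6$.

On the second set in the lemma we have $|F|\le2\eta$, so the maximum in \eqref{eq:max} is attained at some $j\ge1$. Along the line $v=V$ this gives $|dx|\le r|dF_{j-1}|/\max\{|F_{j-1}|,\eta\}$. The same change of variables bounds the measure of that set by $CrM^6$.

Finally, $rM^6\le Cn^6\sqrt r$. Taking $r=(\beta/n)^C$ with $C$ large makes the total at most $\beta$. \qed

\end{document}
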